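\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nilpotent Approximation under Optimal Regularity]{Privileged Coordinates and Nilpotent Approximation under Optimal Regularity}
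\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Ponge determined all the nilpotent approximations of a smooth Carnot manifold at a point, and all the coordinates that produce them. The existence of a nilpotent approximation is also known for $C^1$ frames. We prove both the existence and the classification at almost every point, assuming only that the frame is continuous and that its distributional structure functions are in $L^n$, where $n$ is the dimension. This covers Lipschitz Carnot manifolds of any step, and yields Mitchell's tangent cone theorem almost everywhere in the bracket-generating case. The exponent $n$ is optimal: below it, privileged coordinates may fail to exist at every point. We also remove the constant rank assumption for vector fields of class $W^{1,p}$. In that case the optimal range is $p>n$.
\end{abstract}

\maketitle

\section{Introduction}
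This paper is concerned with the regularity that the nilpotent approximation of a Carnot manifold requires. Recall that a Carnot structure on a manifold $M^n$ is a flag of subbundles such that
\begin{equation}\label{eq:flag}
 H_1\subset\cdots\subset H_r=TM,\qquad [H_w,H_{w'}]\subset H_{w+w'}.
\end{equation}
In privileged coordinates at a point $a$, the anisotropic rescalings of a frame adapted to the flag converge to the left-invariant frame of a graded nilpotent group. This group is the nilpotent approximation at $a$ (see~\cite{Be,Gr,RS}).

The group law depends on the coordinates, and for smooth structures Choi and Ponge~\cite[Theorem~6.20 and Corollary~6.21]{CP} described this dependence completely. The groups that occur form a class $\sN_X(a)$, which is defined algebraically from the structure functions of the frame at $a$. The coordinate changes that lead to a given $G\in\sN_X(a)$ are the higher weight perturbations of one explicit polynomial map. Their arguments use Taylor expansions whose order grows with the step $r$.

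The condition~\eqref{eq:flag}, however, involves only one derivative, and there has been a sustained effort to lower the smoothness accordingly. The convergence of the rescaled frame was proved by Karmanova--Vodopyanov~\cite{KV} for $C^{1,\alpha}$ frames and by Greshnov~\cite{Gre} for $C^1$ frames (see also Karmanova~\cite{Ka}). For $C^1$ frames, Basalaev~\cite{Ba} gave a sufficient condition for a change of coordinates to preserve this convergence. Below $C^1$, T\"ureli~\cite{Tu} proved a ball-box theorem for hyperplane bundles defined by a continuous form with continuous exterior differential. For nonsmooth systems without constant rank we refer to~\cite{BBP,MM,Se}. To our knowledge, no nilpotent approximation theorem in arbitrary step was available even for Lipschitz frames.

Our main result is that the classification of Choi--Ponge holds at almost every point for every \emph{continuous} frame whose structure functions are in $L^n_\loc$ (Theorem~\ref{thm:main}). The structure functions are defined by the distributional differentials of the dual coframe, so the frame need not have any derivative. The coordinates are of class $C^1$ and the rescaled frames converge locally uniformly. If the structure functions are bounded, then privileged coordinates exist at every point. If they are continuous, then the whole theorem holds at every point. As an application we obtain Mitchell's theorem~\cite{Mi} on metric tangent cones in this generality (Corollary~\ref{cor:mitchell}).

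The exponent is optimal. There are continuous Carnot frames, of class $W^{1,p}_\loc$ for all $p<n$, which have privileged coordinates at no point. Such examples exist for the type of every equiregular sub-Riemannian manifold of step at least $2$, and with gradient in any Orlicz class of growth $o(\tau^n)$ (Theorem~\ref{thm:sharp}). Thus the threshold is the topological dimension, whatever the step, and the endpoint is included. Even for Lipschitz frames an exceptional null set cannot be avoided (Remark~\ref{rmk:ae}).

The two remaining assumptions can also be removed. If the $H_w$ are not required to have constant rank, then existence and classification hold almost everywhere for generators of class $W^{1,p}_\loc$ with $p>n$. They hold at every point, singular or not, when the structure functions are continuous (Theorem~\ref{thm:singular}). This time the endpoint $p=n$ fails (Proposition~\ref{prop:sharp2}). Finally, continuous frames can be replaced by bounded measurable ones if bi-Lipschitz coordinates are allowed (Proposition~\ref{prop:measurable}).

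For a Lipschitz structure of step $2$, the existence of a nilpotent approximation almost everywhere follows from Rademacher's theorem. In higher step we need Lebesgue points of the structure functions with respect to anisotropic balls. The covering properties of these balls come from privileged coordinates, which in turn require control of the structure functions on the balls. We break this circle by truncating the weights at a level $s$ and arguing by induction on $s$. At each level the new coordinates are approximate primitives of $1$-forms. The endpoint $p=n$ is reached by means of the circulation inequality of Bourgain--Brezis--Mironescu~\cite{BBM}. Unlike the $C^1$ results quoted above, ours do not concern canonical coordinates, and we make no claim of uniformity in the base point.

The plan is the following. Sections~\ref{sec:def} and~\ref{sec:priv} set up the definitions and characterize privileged coordinates. Section~\ref{sec:poincare} proves an anisotropic Poincar\'e lemma, which is used in Section~\ref{sec:construction} to construct the coordinates. The main theorem is proved in Section~\ref{sec:nilp}. Sections~\ref{sec:singular} and~\ref{sec:measurable} treat non-constant rank and measurable frames. The counterexamples are in Section~\ref{sec:sharp}.

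\section{Carnot Frames of Class $L^p$. Definitions and Examples}\label{sec:def}
In this section, we introduce the structures to be studied. All our statements are local, so we let $M$ be a connected open subset of $\R^n$, $n\geq2$, with Lebesgue measure. Coordinates are of class $C^1$ unless otherwise stated.

Exterior derivatives are taken in the sense of distributions. If $\alpha$ is a locally bounded $1$-form with $d\alpha\in L^p_\loc$, then mollification shows that $dF^*\alpha=F^*d\alpha$ for every locally bi-Lipschitz map $F$. Hence the next definition does not depend on the coordinates.

We fix integer weights $1\leq w_1\leq\cdots\leq w_n\leq r$. Given a continuous frame $X=(X_1,\ldots,X_n)$, we denote by $(\theta^1,\ldots,\theta^n)$ the dual coframe, and by $H_w$ the span of the $X_j$ with $w_j\leq w$.

\begin{definition}
A continuous frame is a \emph{Carnot frame of class $L^p$} when
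\begin{equation}\label{eq:structure}
 d\theta^k=-\sum_{i<j}L_{ij}^k\,\theta^i\wedge\theta^j,\qquad L_{ij}^k\in L^p_\loc,\qquad L_{ij}^k=0\ \text{ for } w_k>w_i+w_j.
\end{equation}
The structure functions $L_{ij}^k$ with $w_k=w_i+w_j$ are called \emph{principal}.
\end{definition}

\begin{example}
For a continuous frame in $W^{1,p}_\loc$, Cartan's formula gives $[X_i,X_j]=\sum L_{ij}^kX_k$. Thus~\eqref{eq:structure} says that~\eqref{eq:flag} holds almost everywhere. Lipschitz Carnot manifolds give frames of class $L^\infty$, and $C^1$ Carnot manifolds give frames with continuous structure functions.
\end{example}

\begin{example}
The image of a Carnot frame of class $L^p$ by a $C^1$ diffeomorphism is again of class $L^p$, although it may be nowhere differentiable. Hypotheses placed on $d\theta^k$ rather than on the frame also appear in~\cite{HS,SY,Tu}.
\end{example}

Let $\delta_tx=(t^{w_1}x_1,\ldots,t^{w_n}x_n)$, $t>0$. A function, form or vector field $T$ on $\R^n$ is homogeneous of degree $m$ when $\delta_t^*T=t^mT$. If $G$ is a Lie group with underlying manifold $\R^n$ and unit $0$, its \emph{canonical basis} is the left-invariant frame $(Y_j)$ with $Y_j(0)=\partial_j$. This basis determines $G$.

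\begin{definition}[\cite{CP}]
The class $\sN_X(a)$ is formed by those groups $G$ for which the $\delta_t$ are automorphisms and the canonical basis satisfies
\begin{equation}\label{eq:relations}
 [Y_i,Y_j]=\sum_{w_k=w_i+w_j}L_{ij}^k(a)\,Y_k.
\end{equation}
\end{definition}

\begin{remark}\label{rmk:CP}
We use two algebraic facts from~\cite[Lemma~6.5 and Proposition~6.17]{CP}. Let $Y_1,\ldots,Y_n$ be smooth vector fields on $\R^n$, homogeneous of degrees $-w_j$, with $Y_j(0)=\partial_j$. First, they form a unitriangular polynomial frame, and $\exp_Y(\xi):=\exp(\sum\xi_jY_j)(0)$ is a polynomial diffeomorphism of $\R^n$. Second, the canonical bases of the groups in $\sN_X(a)$ are exactly the families of this kind that satisfy~\eqref{eq:relations}.
\end{remark}

\section{Privileged Coordinates for Continuous Frames}\label{sec:priv}
In this section, $X$ is any continuous frame and $a$ is a point of $M$. Coordinates $x$ are \emph{linearly adapted} when $x(a)=0$ and $X_jx_k(a)=\delta_{jk}$.

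For $1\leq s\leq r$, working \emph{at level $s$} means using the truncated weights $v_j=\min(w_j,s)$ and the notation
\[
 \delta_tx=(t^{v_k}x_k)_k,\qquad \|x\|=\max_k|x_k|^{1/v_k},\qquad X_j^t=t^{v_j}\delta_t^*X_j,\qquad \theta^k_t=t^{-v_k}\delta_t^*\theta^k.
\]
Level $r$ is the usual setting. Bounds and limits for rescaled objects are always understood as $t\to0^+$, on each compact subset of $\R^n$. We record two properties of the truncation. If $w_k\leq w_i+w_j$, then
\begin{gather}
 \min(w_k,s+1)\leq v_i+v_j,\label{eq:trunc1}\\
 v_k<v_i+v_j\quad\text{unless}\quad w_k=w_i+w_j\leq s.\label{eq:trunc2}
\end{gather}
Both hold because either $v_i+v_j=w_i+w_j$ or $v_i+v_j\geq s+1$.

\begin{definition}\label{def:priv}
Linearly adapted coordinates are \emph{$s$-privileged} at $a$ when, at level $s$,
\[
 X_jx_k=O(\|x\|^{v_k-v_j})\qquad\text{for all } j,k.
\]
They are \emph{privileged} when they are $r$-privileged. If at level $r$ the $X_j^t$ converge locally uniformly to vector fields $Y_j$, then $Y=(Y_j)$ is the \emph{model} of $X$ in these coordinates. If $Y$ is the canonical basis of a group $G$, then $G$ is the \emph{nilpotent approximation} in these coordinates.
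\end{definition}

For smooth Carnot frames and smooth coordinates these are the usual notions, by~\cite[Theorem~5.6]{CP}.

Following~\cite{NSW}, let $\dist_s(b,b')$ be the infimum of those $t>0$ for which some Lipschitz path $\gamma:[0,1]\to M$ joins $b$ to $b'$ with $|\theta^k(\dot\gamma)|\leq t^{v_k}$ for all $k$. This is a distance: paths with parameters $t_1$ and $t_2$ can be concatenated using time intervals in the ratio $t_1:t_2$. Locally it lies between constant multiples of $|b-b'|$ and $|b-b'|^{1/s}$, so it induces the topology of $M$. We denote its balls by $B_s(b,t)$, and set $\rho_s=\dist_s(a,\cdot)$. Note that $\rho_s\leq\rho_{s+1}$ near $a$.

\begin{definition}
A continuous $1$-form $\alpha$ defined near $a$ belongs to $\bO_s(m)$ when $\alpha(X_j)=O(\rho_s^{m-v_j})$ for all $j$. It belongs to $\bo_s(m)$ when the same holds with $o$ in place of $O$.
\end{definition}

These conditions do not involve coordinates. They are void for $v_j\geq m$ and $v_j>m$, respectively. Therefore
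\begin{equation}\label{eq:inclusions}
 \bO_s(m)\subset\bO_{s+1}(m)\ \text{ for } m\leq s+1,\qquad \bo_s(m)\subset\bo_{s+1}(m)\ \text{ for } m\leq s.
\end{equation}

\begin{lemma}\label{lem:ballbox}
For linearly adapted coordinates, the following conditions at level $s$ are equivalent:
\begin{enumerate}
\item[(i)] The coordinates are $s$-privileged.
\item[(ii)] The vector fields $X_j^t$ are locally bounded.
\item[(iii)] $dx_k\in\bO_s(v_k)$ for all $k$.
\end{enumerate}
When they hold, the $\theta_t^k$ are locally bounded, and $\|x\|\asymp\rho_s$ near $a$.
\end{lemma}

\begin{proof}
The matrix of $(X_j^t)$ is $A_t\circ\delta_t$, where $A_t=(t^{v_j-v_k}X_jx_k)$. This gives the equivalence of (i) and (ii). Since $\det A_t=\det(X_jx_k)$ is close to $1$ near $a$, any bound on $A_t$ gives one on $A_t^{-1}$. In particular, (ii) implies that the $\theta^k_t$ are locally bounded.

It remains to show that each of (i) and (iii) implies $\|x\|\asymp\rho_s$. Under either assumption $A_t$ is bounded on $K_t=\{\max(\|x\|,\rho_s)\leq t\}$, uniformly for small $t$. Hence, along a path $\gamma$ in $K_t$, the two speeds
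\[
 \max_k t^{-v_k}|dx_k(\dot\gamma)|\qquad\text{and}\qquad\max_k t^{-v_k}|\theta^k(\dot\gamma)|
\]
agree up to a fixed factor $C\geq1$. Set $\eps=2^{-s}/C$, and let $\gamma:[0,1]\to M$ start at $a$ with one of the two speeds at most $\eps$. As long as $\gamma$ stays in $K_t$, both speeds are at most $2^{-s}$, and so $\gamma$ stays in $K_{t/2}$. By continuity it never leaves $K_{t/2}$. Every point at which $\|x\|<\eps t$ or $\rho_s<\eps t$ is the end point of such a path. This proves that $\|x\|\asymp\rho_s$.
\end{proof}

\begin{remark}\label{rmk:rescale}
It follows that, in $s$-privileged coordinates, $\alpha\in\bO_s(m)$ if and only if $t^{-m}\delta_t^*\alpha$ is locally bounded. Likewise, $\alpha\in\bo_s(m)$ if and only if $t^{-m}\delta_t^*\alpha\to0$ locally uniformly. Moreover $|B_s(a,t)|\asymp t^{v_1+\cdots+v_n}$. Thus, for each compact $K\subset\R^n$, there is $C$ such that
\begin{equation}\label{eq:averages}
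 \int_K|g\circ\delta_t|\leq C\fint_{B_s(a,Ct)}|g|\qquad\text{for all $g$ and all small $t$}.
\end{equation}
\end{remark}

\section{An Anisotropic Poincar\'e Lemma}\label{sec:poincare}
In this section, we show that a continuous $1$-form whose differential is small at all scales has an approximate primitive of class $C^1$. We use two published results. The first is the inequality
\begin{equation}\label{eq:BBM}
 \Bigl|\int_\gamma\sigma\Bigr|\leq C_n\,|\gamma|\,\|\nabla\sigma\|_{L^n(\R^n)},
\end{equation}
valid for every closed Lipschitz curve $\gamma$ of length $|\gamma|$ and every smooth compactly supported $1$-form $\sigma$ on $\R^n$. It is due to Bourgain--Brezis--Mironescu~\cite[Proposition~4]{BBM}; see Van Schaftingen~\cite{VS} for a short proof in all dimensions $n\geq2$. The second is the homotopy formula of Iwaniec--Lutoborski~\cite[\S4]{IL}. On a bounded convex domain $D$, it writes a $1$-form $\alpha$ that is smooth on $\overline D$ as $dg+\sigma$, with $g$ and $\sigma$ smooth and $\|\sigma\|_{W^{1,n}(D)}\leq C_D\|d\alpha\|_{L^n(D)}$.

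The next lemma is a local form of a theorem of Bourgain--Brezis~\cite{BB}. We include a proof of the version that we need.

\begin{lemma}\label{lem:local}
Let $Q$ be an open cube, and $\alpha$ a bounded $1$-form near the closure of $2Q$ with $d\alpha\in L^n$. Then there is a Lipschitz function $f$ on $Q$ such that
\[
 \|\alpha-df\|_{L^\infty(Q)}\leq C_n\|d\alpha\|_{L^n(2Q)}.
\]
If $\alpha$ is continuous and any $\eps>0$ is added to the right-hand side, then $f$ can be taken smooth.
\end{lemma}

\begin{proof}
The estimate is scale invariant, so let $Q=(-1,1)^n$. Suppose first that $\alpha$ is smooth. Write $\alpha=dg+\sigma$ on $2Q$ as above, and apply~\eqref{eq:BBM} to $\sigma$ times a cut-off function. We get $|\int_\gamma\alpha|\leq\lambda|\gamma|$ for all closed polygonal paths in $\frac32Q$, where $\lambda=C_n\|d\alpha\|_{L^n(2Q)}$. Define
\[
 f(x)=\inf_\gamma\Bigl(\int_\gamma\alpha+\lambda|\gamma|\Bigr),
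\]
where $\gamma$ ranges over polygonal paths from $0$ to $x$ in $\frac32Q$. Closing $\gamma$ by a segment shows that $f$ is finite. Appending a segment to $\gamma$ shows that
\[
 \Bigl|f(y)-f(x)-\int_{[x,y]}\alpha\Bigr|\leq\lambda|y-x|.
\]
Thus $f$ is Lipschitz and $|\alpha-df|\leq\lambda$ almost everywhere on $\frac32Q$.

For general $\alpha$, apply this to its mollifications. The resulting functions are equi-Lipschitz, and the estimate passes to a limit $f$ on $\frac32Q$. If $\alpha$ is continuous, then its mollifications converge uniformly, so mollifying $f$ gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:poincare}
Work at level $s$, and let $\alpha$ be a continuous $1$-form near $0\in\R^n$ with $d\alpha\in L^n$.
\begin{enumerate}
\item If $t^{-s-1}\delta_t^*d\alpha$ is bounded in $L^n_\loc$, then there is a $C^1$ function $f$ near $0$ such that $t^{-s-1}\delta_t^*(\alpha-df)$ is locally bounded.
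\item If $t^{-s}\delta_t^*d\alpha\to0$ in $L^n_\loc$, then there is a $C^1$ function $f$ near $0$ such that $t^{-s}\delta_t^*(\alpha-df)\to0$ locally uniformly.
\end{enumerate}
In both cases we can take $f(0)=0$, and we have $df(0)=\alpha(0)$.
\end{proposition}

\begin{proof}
Set $m=s+1$ in the first case and $m=s$ in the second. Let $t_l=2^{-l}$ and $Q_l=\{\|x\|<t_l\}$. For $l\geq l_0$ with $l_0$ large, apply Lemma~\ref{lem:local} to $\delta_{t_l}^*\alpha$. This gives smooth functions $f_l$ on $Q_l$ with $f_l(0)=0$ and
\[
 |(\alpha-df_l)(\partial_j)|\leq\eps_l\,t_l^{m-v_j}.
\]
Here $(\eps_l)$ is bounded in the first case and tends to $0$ in the second. Integrating along segments issued from $0$, we get $|f_l-f_{l-1}|\leq C(\eps_l+\eps_{l-1})t_l^m$ on $Q_l$.

Choose $\chi\in C_c^\infty(Q_0)$ equal to $1$ on $Q_1$, and put $\chi_l=\chi\circ\delta_{t_l}^{-1}$, so that $|\partial_j\chi_l|\leq Ct_l^{-v_j}$. Define
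\[
 f=f_{l_0}+\sum_{l>l_0}\chi_l\,(f_l-f_{l-1}).
\]
The sum is locally finite away from $0$. On $Q_l\setminus Q_{l+1}$, $l>l_0$, it reduces to $f_{l-1}+\chi_l(f_l-f_{l-1})$. On this set we thus have
\begin{equation}\label{eq:shell}
 |(\alpha-df)(\partial_j)|\leq C(\eps_l+\eps_{l-1})\|x\|^{m-v_j}.
\end{equation}
As $v_j\leq s$, the right-hand side tends to $0$ with $x$ in both cases. Also $f(x)\to0$, because the $df_l$ are uniformly bounded. Hence $f$ is $C^1$ across the origin, with $df(0)=\alpha(0)$. The required estimates are restatements of~\eqref{eq:shell}.
\end{proof}

\section{Construction of Privileged Coordinates}\label{sec:construction}
In this section, we construct privileged coordinates with a polynomial model, one level at a time.

\subsection{Two changes of coordinates}
In the next two lemmas $X$ is any continuous frame with $d\theta^k\in L^n_\loc$.

\begin{lemma}\label{lem:A}
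Let $x$ be $s$-privileged coordinates, $s<r$. Suppose that, at level $s$, $t^{-s-1}\delta_t^*d\theta^k$ is bounded in $L^n_\loc$ whenever $w_k>s$. Then we obtain $(s+1)$-privileged coordinates by changing only the $x_k$ with $w_k>s$.
\end{lemma}

\begin{proof}
For $w_k>s$, Proposition~\ref{prop:poincare}(1) gives a $C^1$ function $y_k$ with $y_k(a)=0$, $dy_k(a)=\theta^k(a)$ and $\theta^k-dy_k\in\bO_s(s+1)$. Trivially $\theta^k\in\bO_{s+1}(s+1)$, so $dy_k\in\bO_{s+1}(s+1)$ by~\eqref{eq:inclusions}. For $w_k\leq s$ put $y_k=x_k$, so that $dy_k\in\bO_s(w_k)\subset\bO_{s+1}(w_k)$. The coordinates $y$ are linearly adapted and satisfy condition (iii) of Lemma~\ref{lem:ballbox} at level $s+1$.
\end{proof}

\begin{definition}
We say that $s$-privileged coordinates are \emph{$s$-normal} when, for each $k$ with $w_k\leq s$,
\begin{equation}\label{eq:normal}
 \theta^k-\omega^k\in\bo_s(w_k),\qquad\omega^k=dx_k+\eta^k,
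\end{equation}
where $\eta^k$ is a polynomial $1$-form in the variables $x_j$, $w_j<w_k$, which is homogeneous of degree $w_k$.
\end{definition}

All linearly adapted coordinates are $1$-normal. In $r$-normal coordinates $\theta_t^k\to\omega^k$ locally uniformly, so the polynomial frame dual to $(\omega^k)$ is the model of $X$.

\begin{lemma}\label{lem:B}
Let $x$ be $s$-privileged coordinates in which~\eqref{eq:normal} holds for $w_k<s$. Suppose that, at level $s$ and for $w_k=s$, the form $d\theta^k_t$ converges in $L^n_\loc$ to a polynomial $2$-form $\Omega^k$ in the variables of weight less than $s$. Then we obtain $s$-normal coordinates by changing only the $x_k$ with $w_k=s$.
\end{lemma}

\begin{proof}
As a limit of rescaled exact forms, $\Omega^k$ is closed and homogeneous of degree $s$. Let $E=\sum v_jx_j\partial_j$ and $\eta^k=s^{-1}\iota_E\Omega^k$. Then $d\eta^k=\Omega^k$ and $\eta^k(0)=0$. Proposition~\ref{prop:poincare}(2) applies to $\theta^k-\eta^k$. It gives a $C^1$ function $y_k$ with $y_k(a)=0$, $dy_k(a)=\theta^k(a)$ and $\theta^k-\eta^k-dy_k\in\bo_s(s)$. In particular $dy_k\in\bO_s(s)$. By Lemma~\ref{lem:ballbox} the coordinates remain $s$-privileged when $x_k$ is replaced by $y_k$. This replacement does not affect the $\eta^k$, nor the $\omega^j$ with $w_j<s$.
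\end{proof}

\subsection{Admissible points}
From now on, $X$ is a Carnot frame of class $L^n$.

\begin{definition}\label{def:admissible}
A point $a$ is \emph{admissible at level $s$} when, as $t\to0$,
\begin{gather}
 \fint_{B_s(a,t)}|L_{ij}^k|^n=O(1)\quad\text{for all structure functions},\label{eq:adm1}\\
 \fint_{B_s(a,t)}|L_{ij}^k-L_{ij}^k(a)|^n\longrightarrow0\quad\text{for the principal ones}.\label{eq:adm2}
\end{gather}
It is \emph{admissible} when this holds for $s=1,\ldots,r$.
\end{definition}

\begin{proposition}\label{prop:priv}
If~\eqref{eq:adm1} holds at all levels less than $s$, then there are $s$-privileged coordinates at $a$. In particular, a Carnot frame of class $L^\infty$ has privileged coordinates at every point.
\end{proposition}

\begin{proof}
It is enough to pass from level $s$ to level $s+1$, assuming~\eqref{eq:adm1} at level $s$. In $s$-privileged coordinates we have
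\begin{equation}\label{eq:rescaled}
 \delta_t^*d\theta^k=-\sum_{i<j}t^{v_i+v_j}(L_{ij}^k\circ\delta_t)\,\theta_t^i\wedge\theta_t^j.
\end{equation}
The $\theta_t^i$ are locally bounded, and the $L_{ij}^k\circ\delta_t$ are bounded in $L^n_\loc$ by~\eqref{eq:averages}. If $w_k>s$, then $v_i+v_j\geq s+1$ in every non-zero term, by~\eqref{eq:trunc1}. Hence Lemma~\ref{lem:A} applies.
\end{proof}

\begin{proposition}\label{prop:ae}
Almost every point is admissible.
\end{proposition}

\begin{proof}
Suppose that almost every point is admissible at all levels less than $s$; for $s=1$ this is vacuous. By Proposition~\ref{prop:priv} and Remark~\ref{rmk:rescale},
\[
 \limsup_{t\to0}\frac{|B_s(a,2t)|}{|B_s(a,t)|}<\infty\qquad\text{for almost every } a.
\]
A metric measure space with this property satisfies the Vitali covering theorem, and hence the Lebesgue differentiation theorem (see~\cite[\S3.4, in particular Theorem~3.4.3]{HKST}). Apply the latter in $(M,\dist_s)$ to the functions $|L_{ij}^k-q|^n$ with $q$ rational. It follows that almost every point is admissible at level $s$.
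\end{proof}

\begin{proposition}\label{prop:existence}
At every admissible point $a$ there are privileged coordinates in which the nilpotent approximation exists and belongs to $\sN_X(a)$.
\end{proposition}

\begin{proof}
Suppose that we have $(s-1)$-normal coordinates. As in Proposition~\ref{prop:priv}, we make them $s$-privileged without changing the variables of weight less than $s$. By~\eqref{eq:inclusions}, the relation~\eqref{eq:normal} then holds at level $s$ for all weights less than $s$. That is, $\theta_t^j\to\omega^j$ locally uniformly for $w_j<s$. For $w_k=s$, we deduce from~\eqref{eq:rescaled}, \eqref{eq:trunc2} and admissibility that
\[
 d\theta_t^k\longrightarrow-\sum_{i<j,\ w_i+w_j=w_k}L_{ij}^k(a)\,\omega^i\wedge\omega^j\qquad\text{in } L^n_\loc.
\]
Lemma~\ref{lem:B} now provides $s$-normal coordinates in which $d\omega^k$ is equal to this limit.

By induction we reach $r$-normal coordinates. Their model is dual to $(\omega^k)$. It is therefore polynomial and homogeneous, agrees with $(\partial_j)$ at $0$, and satisfies~\eqref{eq:relations} by Cartan's formula. We conclude by Remark~\ref{rmk:CP}.
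\end{proof}

\section{Classification of the Nilpotent Approximations}\label{sec:nilp}
In this section, we determine all the models at a point, prove the main theorem, and apply it to tangent cones. We work at level $r$.

\subsection{Changes of model}
Let $\sH$ be the group of $C^1$ diffeomorphisms $\psi$ of $\R^n$ that commute with the dilations and satisfy $\psi'(0)=\id$. Its smooth elements are the maps
\begin{equation}\label{eq:poly}
 \psi_k(x)=x_k+\sum_{\langle\alpha\rangle=w_k,\ |\alpha|\geq2}a_{k\alpha}x^\alpha,\qquad a_{k\alpha}\in\R,
\end{equation}
where $\langle\alpha\rangle=\sum w_j\alpha_j$. A change of coordinates $\phi$ preserves linear adaptedness exactly when $\phi(0)=0$ and $\phi'(0)=\id$. We then say that $\phi$ is \emph{normalized}, and set $\phi_t=\delta_t^{-1}\circ\phi\circ\delta_t$.

\begin{proposition}\label{prop:change}
Let $X$ be a continuous frame which has a smooth model $Z$ in privileged coordinates $x$. Let $y=\phi(x)$ be a normalized change of coordinates.
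\begin{enumerate}
\item The coordinates $y$ are privileged if and only if $\phi_t$ is bounded in $C^1_\loc$.
\item $X$ has a model $Y$ in the coordinates $y$ if and only if $\phi_t$ converges in $C^1_\loc$ to some $\psi\in\sH$. In that case $\psi$ is the unique $C^1$ diffeomorphism of $\R^n$ with $\psi(0)=0$ and $\psi_*Z=Y$.
\item This model $Y$ is smooth if and only if $\psi$ is of the form~\eqref{eq:poly}.
\end{enumerate}
\end{proposition}

\begin{proof}
The $k$-th component of $\phi_t$ vanishes at $0$ and has differential $t^{-w_k}\delta_t^*dy_k$. Thus (1) follows from Lemma~\ref{lem:ballbox} and Remark~\ref{rmk:rescale}. By symmetry, $\phi_t^{-1}$ is then bounded in $C^1_\loc$ as well. The rescaled frame $\tilde X^t$ in the coordinates $y$ satisfies
\begin{equation}\label{eq:conj}
 \phi_t'\,X_j^t=\tilde X_j^t\circ\phi_t.
\end{equation}
If $\phi_t\to\psi\in\sH$ in $C^1_\loc$, then $\phi_t^{-1}\to\psi^{-1}$ locally uniformly, and so $\tilde X^t\to\psi_*Z$.

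Conversely, suppose that $\tilde X^t\to Y$. Then the coordinates $y$ are privileged. By the Arzel\`a--Ascoli theorem, every sequence $t\to0$ has a subsequence along which $\phi_t$ and $\phi_t^{-1}$ converge locally uniformly to mutually inverse maps $\psi$ and $\psi^{-1}$. By~\eqref{eq:conj} the derivatives converge locally uniformly too. Hence $\psi$ is a $C^1$ diffeomorphism with $\psi(0)=0$, $\psi'(0)=\id$ and $\psi_*Z=Y$.

A $C^1$ diffeomorphism that fixes $0$ and preserves $Z$ commutes with the flows of the fields $\sum\xi_jZ_j$. It thus fixes every point $\exp_Z(\xi)$, and is the identity. This proves the uniqueness of $\psi$, and so the whole family $\phi_t$ converges. The identity $\phi_{t\lambda}=(\phi_t)_\lambda$ then shows that $\psi\in\sH$.

Finally, if $Y$ is smooth, then the equations $\psi'Z_j=Y_j\circ\psi$ show inductively that $\psi$ is smooth. The converse is clear.
\end{proof}

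\begin{remark}
The sufficiency in (2) is due to Basalaev~\cite[\S3]{Ba}. He also showed that locally uniform convergence of $\phi_t$ is not enough.
\end{remark}

For $N=n$ the next lemma is contained in~\cite[Proposition~6.19]{CP}. The case $N>n$ is needed in Section~\ref{sec:singular}.

\begin{lemma}\label{lem:conjugacy}
Let $N\geq n$. Let $Z_\mu$ and $Y_\mu$, $1\leq\mu\leq N$, be smooth vector fields on $\R^n$, homogeneous of degree $-w_\mu<0$. Suppose that $Z_\mu(0)=Y_\mu(0)$ for all $\mu$, and that this vector is $\partial_\mu$ for $\mu\leq n$. Suppose also that $[Z_\mu,Z_\nu]=\sum c_{\mu\nu}^\lambda Z_\lambda$ and $[Y_\mu,Y_\nu]=\sum c_{\mu\nu}^\lambda Y_\lambda$ with the same constants. Then
\[
 \phi_Y:=\exp_Y\circ\exp_Z^{-1}
\]
is of the form~\eqref{eq:poly}, and $(\phi_Y)_*Z_\mu=Y_\mu$ for all $\mu$. Here the exponentials are formed from the first $n$ vector fields.
\end{lemma}

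\begin{proof}
The pairs $(Z_\mu,Y_\mu)$ span a finite-dimensional Lie algebra of vector fields on $\R^n\times\R^n$. These fields are triangular, hence complete. By Palais' theorem~\cite{Pa}, the associated simply connected group $\Gamma$ acts on each factor. Both actions are transitive, since all their orbits are open. The two stabilizers of $0$ have the same Lie algebra, and they are connected because $\R^n$ is simply connected. Thus they coincide.

We obtain a $\Gamma$-equivariant diffeomorphism $\psi$ between the two factors, with $\psi(0)=0$. Then $\psi_*Z_\mu=Y_\mu$, so $\psi\circ\exp_Z=\exp_Y$ and $\psi=\phi_Y$. Both exponentials are smooth elements of $\sH$, and hence so is $\phi_Y$.
\end{proof}

\subsection{The main theorem}
We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $X$ be a Carnot frame of class $L^n$. Then almost every point is admissible. So is every point near which the structure functions are bounded and at which the principal ones are continuous. At each admissible point $a$ the following holds.
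\begin{enumerate}
\item The class $\sN_X(a)$ is not empty. A group $G$ is the nilpotent approximation of $X$ in some privileged coordinates at $a$ if and only if $G\in\sN_X(a)$.
\item Let $x$ be privileged coordinates at $a$ with smooth model $Z$, and let $G\in\sN_X(a)$ have canonical basis $Y$. A normalized change of coordinates $\phi$ gives privileged coordinates if and only if
\[
 \partial_j\phi_k=O(\|x\|^{w_k-w_j})\qquad\text{for } w_j<w_k.
\]
It gives privileged coordinates with nilpotent approximation $G$ if and only if
\begin{equation}\label{eq:main}
 \partial_j(\phi-\phi_Y)_k=o(\|x\|^{w_k-w_j})\qquad\text{for } w_j<w_k.
\end{equation}
The only homogeneous change of coordinates with the latter property is $\phi_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions follow from Proposition~\ref{prop:ae} and Definition~\ref{def:admissible}. By Proposition~\ref{prop:existence} there are privileged coordinates whose model $Z$ is the canonical basis of a group in $\sN_X(a)$. By Proposition~\ref{prop:change} the smooth models at $a$ are the frames $\psi_*Z$ with $\psi$ of the form~\eqref{eq:poly}. By Remark~\ref{rmk:CP} each of them is the canonical basis of a group in $\sN_X(a)$. By Lemma~\ref{lem:conjugacy} every such basis $Y$ is obtained, with $\psi=\phi_Y$. This proves (1).

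For (2), note that $\partial_j(\phi_t)_k=t^{w_j-w_k}(\partial_j\phi_k)\circ\delta_t$. For $w_j\geq w_k$ this converges locally uniformly to $\delta_{jk}=\partial_j(\phi_Y)_k$. Therefore the two displayed conditions say, respectively, that $\phi_t$ is bounded in $C^1_\loc$ and that $\phi_t\to\phi_Y$ in $C^1_\loc$. It remains to apply Proposition~\ref{prop:change}, and to observe that $\phi_t=\phi$ when $\phi$ is homogeneous.
\end{proof}

\begin{remark}
For a smooth frame every point is admissible. For smooth normalized $\phi$, Taylor's formula turns~\eqref{eq:main} into $(\phi-\phi_Y)_k=O(\|x\|^{w_k+1})$. We thus recover~\cite[Theorem~6.20 and Corollary~6.21]{CP}, where the normalization $\phi'(0)=\id$ is to be understood. The proof also shows that the coefficients $a_{k\alpha}$ in~\eqref{eq:poly} parametrize $\sN_X(a)$ bijectively.
\end{remark}

\subsection{Application: metric tangent cones}
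Let $d_H$ be the Carnot--Carath\'eodory distance defined by the curves tangent to $H_1$, the $X_j$ with $w_j=1$ being orthonormal. A priori it may be infinite.

\begin{corollary}\label{cor:mitchell}
Let $G$ be the nilpotent approximation of $X$ in privileged coordinates at $a$. Suppose that the $Y_j$ with $w_j=1$ generate its Lie algebra, and let $d_G$ be the distance that they define. Then
\[
 t^{-1}d_H(\delta_tx,\delta_ty)\longrightarrow d_G(x,y)\qquad\text{locally uniformly on } \R^n\times\R^n,
\]
and the Carnot group $(G,d_G)$ is the tangent cone of $(M,d_H)$ at $a$. In particular, this holds almost everywhere for a continuous Carnot frame in $W^{1,n}_\loc$ such that $H_{w+1}=H_w+[H_1,H_w]$ almost everywhere for all $w<r$.
\end{corollary}

\begin{proof}
We use a degree argument similar to that of~\cite{ALN}. The left-hand side is the distance $d_t$ defined by $X^t$. Let $x_t\to x$ and $y_t\to y$. The trajectories of $\dot\gamma=\sum_{w_j=1}u_jY_j(\gamma)$ with initial point in a bounded set and control $u$ bounded in $L^1$ stay in a compact set. As $Y$ is locally Lipschitz, Gronwall's lemma gives the following stability property. If a continuous frame is uniformly close to $Y$ on a large compact set, then each of its trajectories with such a control and a nearby initial point is uniformly close to the trajectory of $Y$. This shows that $d_G(x,y)\leq\liminf d_t(x_t,y_t)$, and that $d_t$-balls about $0$ of a fixed radius stay bounded.

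For the opposite inequality, fix $\eps>0$. The proof of the Chow--Rashevskii theorem gives a composition of $n$ horizontal flows issued from $y$ which, as a function of the $n$ times, is a local diffeomorphism at some arbitrarily small $\xi_0\in\R^n$. Follow it by the reversed flows with the times frozen at $\xi_0$, and precede it by a nearly minimizing path from $x$ to $y$. We obtain a continuous family of controls of length less than $d_G(x,y)+\eps$. It is indexed by a closed ball about $\xi_0$, and its end point map is an embedding that sends $\xi_0$ to $y$.

Now replace $Y$ by a fine mollification of $X^t$, and $x$ by $x_t$. For small $t$ the new end point map is continuous and uniformly close to the old one. By Brouwer's theorem it takes the value $y_t$. Removing the mollification by the Arzel\`a--Ascoli theorem gives $d_t(x_t,y_t)\leq d_G(x,y)+\eps$.
\end{proof}

\section{Systems of Non-Constant Rank}\label{sec:singular}
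In this section, we drop the assumption that the $H_w$ are subbundles.

\begin{definition}
A \emph{Carnot system of class $W^{1,p}$} is a family of continuous vector fields $X_1,\ldots,X_N$ in $W^{1,p}_\loc$, with weights $w_\mu\in\{1,\ldots,r\}$, which span $TM$ at every point and satisfy
\[
 [X_\mu,X_\nu]=\sum_{w_\lambda\leq w_\mu+w_\nu}c_{\mu\nu}^\lambda X_\lambda,\qquad c_{\mu\nu}^\lambda\in L^p_\loc.
\]
The $c_{\mu\nu}^\lambda$ with $w_\lambda=w_\mu+w_\nu$ are called principal.
\end{definition}

\begin{example}
Let $r\geq2$, and take finitely many vector fields of class $C^{r-1}$. Their commutators of length less than $r$, weighted by length, together with the coordinate vector fields with weight $r$, form a Carnot system with continuous structure functions.
\end{example}

Given $a\in M$, we relabel the fields so that $w_1\leq\cdots\leq w_n$ and, for each $w$, the $X_k(a)$ with $k\leq n$ and $w_k\leq w$ form a basis of $\operatorname{span}\{X_\mu(a):w_\mu\leq w\}$. Latin indices run up to $n$ and Greek indices up to $N$. The forms $\theta^k$, the dilations and the functions $\rho_s$ refer to the frame $(X_1,\ldots,X_n)$ near $a$. We put $b_\mu^k=\theta^k(X_\mu)$, so that $b_\mu^k(a)=0$ for $w_k>w_\mu$.

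Coordinates are \emph{$s$-privileged for the system} when they are $s$-privileged for the frame and
\begin{equation}\label{eq:bbound}
 b_\mu^k=O(\rho_s^{v_k-v_\mu}),\qquad\text{where } v_\mu=\min(w_\mu,s).
\end{equation}
Equivalently, all the fields $X_\mu^t=t^{v_\mu}\delta_t^*X_\mu$ are locally bounded. Models are defined as before, using all $N$ fields.

\begin{theorem}\label{thm:singular}
Consider a Carnot system of class $W^{1,p}$ with $p>n$. The following holds at almost every point $a$. It also holds at every point near which the structure functions are bounded and at which the principal ones are continuous.
\begin{enumerate}
\item There are privileged coordinates at $a$ in which the system has a polynomial model $Z$.
\item A family of smooth vector fields $Y_1,\ldots,Y_N$ on $\R^n$ is the model in some privileged coordinates at $a$ if and only if each $Y_\mu$ is homogeneous of degree $-w_\mu$, and
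\begin{equation}\label{eq:singmodel}
 Y_\mu(0)=\sum_{w_k=w_\mu}b_\mu^k(a)\partial_k,\qquad [Y_\mu,Y_\nu]=\sum_{w_\lambda=w_\mu+w_\nu}c_{\mu\nu}^\lambda(a)Y_\lambda.
\end{equation}
\item The normalized changes of coordinates that lead from $Z$ to $Y$ are those that satisfy~\eqref{eq:main}.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $p<\infty$. Cartan's formula, and the expansion of $[X_i,X_\mu]$ with $X_\mu=\sum b_\mu^jX_j$, give
\begin{align}
 d\theta^k&=-\sum_{i<j}\sum_\lambda c_{ij}^\lambda b_\lambda^k\,\theta^i\wedge\theta^j,\label{eq:dtheta}\\
 db_\mu^k&=\sum_{i,\lambda}\Bigl(c_{i\mu}^\lambda-\sum_jb_\mu^jc_{ij}^\lambda\Bigr)b_\lambda^k\,\theta^i.\label{eq:db}
\end{align}

Define a distance $\dist'_s$ on $M$ in the same way as $\dist_s$, using the paths with $\dot\gamma=\sum u_\mu X_\mu(\gamma)$ and $|u_\mu|\leq t^{v_\mu}$. It does not depend on the labeling. If there are $s$-privileged coordinates for the system at $a$, then $\dist_s'(a,\cdot)\asymp\|x\|$. Indeed, $\dist'_s(a,\cdot)\leq\rho_s$. Conversely, as the $X_\mu^t$ are locally bounded, a path from $a$ with $|u_\mu|\leq\eps t^{v_\mu}$ cannot leave $\{\|x\|<t\}$ when $\eps$ is small. Hence Remark~\ref{rmk:rescale} holds for the balls of $\dist'_s$. We define admissibility as in Definition~\ref{def:admissible}, using these balls, the functions $c_{\mu\nu}^\lambda$ and the exponent $p$.

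\emph{Step 1: raising the level.} Suppose that $x$ is $s$-privileged for the system, $s<r$, and that $a$ is admissible at level $s$. Put $v'_\mu=\min(w_\mu,s+1)$. We claim that
\begin{equation}\label{eq:claim}
 b_\mu^k=O(\rho_s^{s+1-v'_\mu})\qquad\text{for } w_k>s.
\end{equation}
This is trivial for $w_\mu>s$, and we use descending induction on $w_\mu\leq s$. Up to sign, each term of~\eqref{eq:db} is of the form $e\,c_{i\nu}^\lambda b_\lambda^k\theta^i$, where either $(\nu,e)=(\mu,1)$ or $(\nu,e)=(j,b_\mu^j)$. In both cases $e$ is bounded and is $O(\rho_s^{v_\nu-w_\mu})$. The pullback of this term by the level $s$ dilation $\delta_t$ is $O(t^m)$ in $L^p_\loc$, where $m$ can be taken as follows. If $w_\lambda>w_\mu$, then the induction hypothesis and~\eqref{eq:trunc1} give
\[
 m=(v_\nu-w_\mu)+(s+1-v'_\lambda)+v_i\geq s+1-w_\mu.
\]
If $w_\lambda\leq w_\mu$, then~\eqref{eq:bbound} gives $m=(s-w_\lambda)+v_i\geq s+1-w_\mu$. Thus $\delta_t^*db_\mu^k=O(t^{s+1-w_\mu})$ in $L^p_\loc$. Since $b_\mu^k(a)=0$ and $p>n$, Morrey's inequality yields~\eqref{eq:claim}.

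By~\eqref{eq:dtheta}, \eqref{eq:claim} and~\eqref{eq:trunc1}, the hypothesis of Lemma~\ref{lem:A} is satisfied. The coordinates that it provides are $(s+1)$-privileged for the system, by~\eqref{eq:bbound}, \eqref{eq:claim} and the inequality $\rho_s\leq\rho_{s+1}$. The proof of Proposition~\ref{prop:ae}, applied to $\dist'_s$, now shows that almost every point is admissible. From here on $a$ is admissible.

\emph{Step 2: convergence.} We show by induction on $s$ that there are $s$-normal coordinates, $s$-privileged for the system, such that
\begin{equation}\label{eq:P}
 b_\mu^k=P_\mu^k+o(\rho_s^{w_k-w_\mu})\qquad\text{for } w_\mu\leq w_k\leq s.
\end{equation}
Here $P_\mu^k$ is a homogeneous polynomial of degree $w_k-w_\mu$ in the variables of weight less than $w_k$. For $s=1$ this is continuity. Assume that it holds for $s-1$, and apply Step 1 to reach level $s$. Then~\eqref{eq:normal} and~\eqref{eq:P} hold at level $s$ for $w_k<s$.

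The identities~\eqref{eq:dtheta} and~\eqref{eq:db} remain true for $\theta^k_t$ and the rescaled functions
\[
 b_{\mu,t}^k=t^{v_\mu-v_k}\,b_\mu^k\circ\delta_t,\qquad c_{\mu\nu,t}^\lambda=t^{v_\mu+v_\nu-v_\lambda}\,c_{\mu\nu}^\lambda\circ\delta_t.
\]
The $b_{\mu,t}^k$ are locally bounded, and tend to $0$ if $v_\mu>v_k$. By~\eqref{eq:trunc2}, $c_{\mu\nu,t}^\lambda$ converges in $L^p_\loc$ to $c_{\mu\nu}^\lambda(a)$ if $w_\lambda=w_\mu+w_\nu\leq s$, and to $0$ otherwise.

Let $w_k=s$. We prove~\eqref{eq:P} by descending induction on $w_\mu$, the case $w_\mu=s$ being continuity. Let $w_\mu<s$. In the rescaled form of~\eqref{eq:db}, a term tends to $0$ in $L^p_\loc$ unless $w_i<s$ and $w_\mu<w_\lambda\leq s$, and also $w_\mu\leq w_j<s$ if $j$ occurs. In the remaining terms all factors have polynomial limits in the variables of weight less than $s$. Hence $db_{\mu,t}^k$ converges in $L^p_\loc$ to a polynomial form in these variables. As $b_{\mu,t}^k(0)=0$, Morrey's inequality gives~\eqref{eq:P}.

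In the rescaled form of~\eqref{eq:dtheta}, only the terms with $w_\lambda=w_i+w_j\leq s$ survive. Thus $d\theta_t^k$ has a limit of the kind required by Lemma~\ref{lem:B}. The change of coordinates given by that lemma affects neither~\eqref{eq:bbound} nor~\eqref{eq:P}. This completes the induction.

\emph{Step 3: classification.} At level $r$ we obtain a polynomial model $(Z_\mu)$, which is homogeneous and has the values at $0$ stated in~\eqref{eq:singmodel}. By~\eqref{eq:dtheta} and~\eqref{eq:db}, the forms $d\theta_t^k$ and $db_{\mu,t}^k$ converge in $L^p_\loc$, necessarily to the differentials of the limits of $\theta_t^k$ and $b_{\mu,t}^k$. We may therefore pass to the limit in
\[
 db_{\nu,t}^k(X_\mu^t)-db_{\mu,t}^k(X_\nu^t)-d\theta_t^k(X_\mu^t,X_\nu^t)=\sum_\lambda c_{\mu\nu,t}^\lambda b_{\lambda,t}^k.
\]
This shows that $Z$ satisfies the commutator relations in~\eqref{eq:singmodel}.

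Finally, apply Proposition~\ref{prop:change} to the frame $(X_1,\ldots,X_n)$. Whenever $\phi_t\to\psi\in\sH$ in $C^1_\loc$, we have $(\phi_t)_*X_\mu^t\to\psi_*Z_\mu$ for all $\mu\leq N$. Hence the smooth models are the families $\psi_*Z$ with $\psi$ of the form~\eqref{eq:poly}. They satisfy the conditions in (2), and Lemma~\ref{lem:conjugacy} gives the converse. Part (3) follows as in Theorem~\ref{thm:main}.
\end{proof}

\section{Measurable Frames}\label{sec:measurable}
In this section, we show that the continuity of the frame is a matter of coordinates. The first step of the proof, the use of quasiregular maps, is taken from Heinonen--Sullivan~\cite{HS}, who considered coframes with bounded differentials (see also~\cite{HK}).

\begin{proposition}\label{prop:measurable}
Let $\theta=(\theta^1,\ldots,\theta^n)$ be bounded measurable $1$-forms on $M$. Suppose that $d\theta\in L^n_\loc$, and that $\theta^1\wedge\cdots\wedge\theta^n\geq c\,dx_1\wedge\cdots\wedge dx_n$ for some $c>0$. Then every point outside a closed null set has bi-Lipschitz local coordinates in which $\theta$ agrees almost everywhere with a continuous coframe. If $\theta$ satisfies~\eqref{eq:structure}, then Theorem~\ref{thm:main} applies in these coordinates.
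\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, on each small cube there is a Lipschitz map $f$ to $\R^n$ such that $\|df-\theta\|_\infty$ is small. The bound tends to $0$ with the side of the cube, locally uniformly in its center. In particular we may assume that $\det df\geq c/2$, so that $f$ is a non-constant quasiregular map. Outside a closed null set such a map is locally a quasiconformal homeomorphism (see~\cite{Ri}). Its local inverses are in $W^{1,n}_\loc$ and have bounded derivative, so they are locally Lipschitz. Taking $f$ as coordinates, we are reduced to the case where $|\theta-dx|\leq\eta_0$ on a ball $D_0$, with $\eta_0$ as small as we wish.

Let $\eta_l=2^{-l}\eta_0$, and let $D_l$ be concentric balls that decrease strictly to $\frac12D_0$. We construct Lipschitz maps $F_l:D_l\to\R^n$ and continuous matrix functions $A_l$ such that
\begin{equation}\label{eq:iteration}
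 |dF_l-A_l\theta|\leq\eta_l,\qquad|A_{l+1}-A_l|\leq C\eta_l,
\end{equation}
where $C$ depends only on $n$. We start with $F_0=x$ and $A_0=I$. For small $\eta_0$ these bounds keep $|A_l-I|$ and $|dF_l-dx|$ below $\frac12$, so $F_l$ is $2$-bi-Lipschitz.

Suppose that $F=F_l$ and $A=A_l$ are given, and put $e=dF-A\theta$. Pull back by $F$ a smooth partition of unity at scale $\eps$. We get functions $\chi_i$ that sum to $1$ on $D_{l+1}$, have bounded overlap, and are supported in cubes $Q_i$ of side $O(\eps)$ and centers $z_i$. On $Q_i$ choose $f_i$ with $f_i(z_i)=0$ and $df_i=\theta+o(1)$, where $o(1)$ is uniform as $\eps\to0$. The map $g_i=F(z_i)+A(z_i)f_i-F$ vanishes at $z_i$ and satisfies $dg_i=-e+o(1)$. Hence $|g_i|\leq C\eta_l\eps$ on $Q_i$ for small $\eps$. Since $\chi_i$ is a smooth function of $F$, we have $\sum g_i\,d\chi_i=R\,dF$, where the matrix $R$ is continuous and $|R|\leq C\eta_l$. Set $F_{l+1}=F+\sum\chi_ig_i$ and $A_{l+1}=(I+R)A$. Then
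\[
 dF_{l+1}=dF-e+R\,dF+o(1)=A_{l+1}\theta+Re+o(1).
\]
As $|Re|\leq C\eta_l^2$, we obtain~\eqref{eq:iteration} at the next stage if $C\eta_0<\frac12$ and $\eps$ is small.

On $\frac12D_0$ the $A_l$ converge uniformly to an invertible continuous matrix $A$. Up to additive constants, the $F_l$ converge to a bi-Lipschitz map $F$ with $dF=A\theta$. In the coordinates $F$ the coframe $\theta=A^{-1}dF$ is continuous. The last assertion follows from the bi-Lipschitz invariance of~\eqref{eq:structure}.
\end{proof}

\section{Optimality of the Exponents}\label{sec:sharp}
In this section, we show that the ranges $p\geq n$ in Theorem~\ref{thm:main} and $p>n$ in Theorem~\ref{thm:singular} cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Suppose that $w_1=w_2=1$ and that $w_m=2$ for some $m$. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and increasing, with $\Phi(0)=0$ and $\Phi(\tau)=o(\tau^n)$ as $\tau\to\infty$. Then there is a continuous Carnot frame on $\R^n$ with the following properties.
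\begin{enumerate}
\item It is in $W^{1,p}_\loc$ for all $p<n$, and $\Phi(|\nabla X_j|)\in L^1_\loc$ for all $j$.
\item It has privileged coordinates at no point. The same is true of every continuous frame that defines the same flag.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $X_1=\partial_1-u\,\partial_m$ and $X_j=\partial_j$ for $j\geq2$. Thus $\theta^m=dx_m+u\,dx_1$ and $\theta^k=dx_k$ for $k\neq m$. As $w_m=2$, the vanishing condition in~\eqref{eq:structure} holds for any $u$.

Fix a smooth function $\zeta$ supported in the open unit ball, with $0\leq\zeta\leq1$ and $\zeta=1$ for $|x|\leq\frac12$. For $l\geq1$ set $h_l=100^{-l}$ and $\eps_l=h_l^{2r}$, and define
\[
 u=\sum_{l\geq1}u_l,\qquad u_l(x)=h_l\sum_{z\in\eps_l\Z^n}\zeta\Bigl(\frac{x-z}{\sigma_l}\Bigr).
\]
We choose the radii $\sigma_l<\eps_l/10$ successively, so small that
\[
 \int_{[0,1]^n}\Phi(2^l|\nabla u_l|)\leq1,\qquad\|\nabla u_l\|_{L^{n-1/l}([0,1]^n)}\leq2^{-l},\qquad 2\sigma_l\operatorname{Lip}\Bigl(\sum_{i<l}u_i\Bigr)\leq\frac{h_l}{100}.
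\]
This is possible. The first integral is at most $C\eps_l^{-n}\sigma_l^n\,\Phi(C2^lh_l/\sigma_l)$, which tends to $0$ with $\sigma_l$, and the second condition is similar. The function $u$ is continuous and periodic. Property (1) follows, since convexity gives $\Phi(|\nabla u|)\leq\sum2^{-l}\Phi(2^l|\nabla u_l|)$.

Suppose that some continuous frame defining the flag has privileged coordinates at $a$. The differentials at $a$ of the coordinates of weight at least $2$ span the annihilator of $H_1(a)$. A linear combination of these coordinates is therefore a $C^1$ function $y$ with $dy(a)=\theta^m(a)$ and $dy|_{H_1}=O(|x-a|^{1/r})$. The form $\beta=\theta^m-dy$ then satisfies
\begin{equation}\label{eq:beta}
 |\beta(X_1)|+|\beta(X_2)|=O(|x-a|^{1/r}),\qquad\beta(X_m)=o(1).
\end{equation}

Given $l$, write $h=h_l$ and $\sigma=\sigma_l$. Pick $z\in\eps_l\Z^n$ with $|z-a|\leq\sqrt n\,\eps_l$, and set $c=\sum_{i<l}u_i(z)\in[0,\frac1{99}]$. Let $\gamma$ be the boundary of the parallelogram
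\[
 \{z+\xi(e_1-ce_m)+\tau e_2:\ 0\leq\xi\leq\sigma/4,\ 0\leq\tau\leq\sigma\}.
\]
On the parallelogram $\theta^m=(u-c)\,d\xi$, and $|u-c-u_l|\leq\frac h{100}+\frac h{99}\leq\frac h4$. Moreover $u_l=h$ on the side $\tau=0$, and $u_l=0$ on the side $\tau=\sigma$. Therefore
\[
 \Bigl|\int_\gamma\theta^m\Bigr|\geq\frac{\sigma h}8,\qquad\int_\gamma|\theta^m|\leq\sigma h,\qquad\int_\gamma(|\theta^1|+|\theta^2|)\leq3\sigma,
\]
while the other $\theta^j$ vanish along $\gamma$. We have $\int_\gamma\theta^m=\int_\gamma\beta$ and $\beta=\sum\beta(X_j)\theta^j$. Also $|x-a|^{1/r}=O(h^2)$ on $\gamma$. Hence~\eqref{eq:beta} gives
\[
 \frac{\sigma h}8\leq C\sigma h^2+o(1)\,\sigma h\qquad\text{as } l\to\infty.
\]
This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:sharp2}
For every $n\geq2$ there is a Carnot system of class $W^{1,n}$ on $\R^n$ which has no privileged coordinates at any point of a set of positive measure.
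\end{proposition}

\begin{proof}
Take $\partial_1,\ldots,\partial_{n-1}$ and $u\,\partial_n$ with weight $1$, and $\partial_n$ with weight $2$. This is a Carnot system of class $W^{1,n}$ for every continuous $u\in W^{1,n}_\loc$. With $h_l=100^{-l}$ and $\eps_l=h_l^4$, let
\[
 u(x)=\sum_{l\geq1}h_l\sum_{z\in\eps_l\Z^n}\zeta_l(x-z),
\]
where $\zeta_l$ is smooth, $0\leq\zeta_l\leq1$ and $\zeta_l(0)=1$. Since points have zero $n$-capacity, both $\|\nabla\zeta_l\|_{L^n}$ and the diameter of the support of $\zeta_l$ can be taken arbitrarily small. We can thus arrange that $u$ is continuous, lies in $W^{1,n}_\loc$, and vanishes on a set of positive measure.

At a zero $a$ of $u$, condition~\eqref{eq:bbound} would give $u=O(\rho_2)=O(|x-a|^{1/2})$. But $u\geq h_l$ at a point within distance $\sqrt n\,h_l^4$ of $a$, for every $l$.
\end{proof}

\begin{remark}\label{rmk:ae}
The exceptional set in Theorem~\ref{thm:main} may be non-empty for a Lipschitz frame. Take the weights $(1,1,2)$ and the frame $X=(\partial_1-|x_2|\partial_3,\partial_2,\partial_3)$. It is homogeneous, so it is its own model at $0$. If it had a smooth model $Z$ in other coordinates at $0$, then Proposition~\ref{prop:change} would give a $C^1$ diffeomorphism carrying $Z$ to $X$. The function $L_{12}^3=\operatorname{sgn}x_2$ would then agree almost everywhere with a continuous function, which is false.
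\end{remark}

\begin{thebibliography}{99}

\bibitem{ALN} Antonelli, G.; Le Donne, E.; Nicolussi Golo, S.: \emph{Lipschitz Carnot--Carath\'eodory structures and their limits}. \texttt{arXiv:2111.06789}.

\bibitem{Ba} Basalaev, S.G.: \emph{Privileged coordinates for Carnot--Carath\'eodory spaces of low smoothness}. \texttt{arXiv:1705.09480}.

\bibitem{Be} Bella\"\i che, A.: \emph{The tangent space in sub-Riemannian geometry}. In: Sub-Riemannian geometry, Progr.\ Math.\ 144, Birkh\"auser, Basel, 1996.

\bibitem{BB} Bourgain, J.; Brezis, H.: \emph{New estimates for elliptic equations and Hodge type systems}. J.\ Eur.\ Math.\ Soc.\ \textbf{9} (2007), 277--315.

\bibitem{BBM} Bourgain, J.; Brezis, H.; Mironescu, P.: \emph{$H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg--Landau equation}. Publ.\ Math.\ IH\'ES \textbf{99} (2004), 1--115.

\bibitem{BBP} Bramanti, M.; Brandolini, L.; Pedroni, M.: \emph{On the lifting and approximation theorem for nonsmooth vector fields}. Indiana Univ.\ Math.\ J.\ \textbf{59} (2010), 2093--2138.

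\bibitem{CP} Choi, W.; Ponge, R.: \emph{Privileged coordinates and nilpotent approximation of Carnot manifolds, I. General results}. \texttt{arXiv:1709.09045}.

\bibitem{Gre} Greshnov, A.V.: \emph{Proof of Gromov's theorem on homogeneous nilpotent approximation for vector fields of class $C^1$}. Mat.\ Tr.\ \textbf{15} (2012), no.~2, 72--88; English transl.\ in Siberian Adv.\ Math.\ \textbf{23} (2013), no.~3.

\bibitem{Gr} Gromov, M.: \emph{Carnot--Carath\'eodory spaces seen from within}. In: Sub-Riemannian geometry, Progr.\ Math.\ 144, Birkh\"auser, Basel, 1996.

\bibitem{HK} Heinonen, J.; Keith, S.: \emph{Flat forms, bi-Lipschitz parametrizations, and smoothability of manifolds}. Publ.\ Math.\ IH\'ES \textbf{113} (2011), 1--37.

\bibitem{HKST} Heinonen, J.; Koskela, P.; Shanmugalingam, N.; Tyson, J.T.: \emph{Sobolev spaces on metric measure spaces}. New Mathematical Monographs 27, Cambridge University Press, 2015.

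\bibitem{HS} Heinonen, J.; Sullivan, D.: \emph{On the locally branched Euclidean metric gauge}. Duke Math.\ J.\ \textbf{114} (2002), 15--41.

\bibitem{IL} Iwaniec, T.; Lutoborski, A.: \emph{Integral estimates for null Lagrangians}. Arch.\ Rational Mech.\ Anal.\ \textbf{125} (1993), 25--79.

\bibitem{Ka} Karmanova, M.B.: \emph{Fine properties of basis vector fields on Carnot--Carath\'eodory spaces under minimal assumptions on smoothness}. Siberian Math.\ J.\ \textbf{55} (2014), no.~1.

\bibitem{KV} Karmanova, M.; Vodopyanov, S.: \emph{Geometry of Carnot--Carath\'eodory spaces, differentiability and coarea formula}. \texttt{arXiv:0804.3291}.

\bibitem{Mi} Mitchell, J.: \emph{On Carnot--Carath\'eodory metrics}. J.\ Differential Geom.\ \textbf{21} (1985), 35--45.

\bibitem{MM} Montanari, A.; Morbidelli, D.: \emph{Nonsmooth H\"ormander vector fields and their control balls}. \texttt{arXiv:0812.2369}.

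\bibitem{NSW} Nagel, A.; Stein, E.M.; Wainger, S.: \emph{Balls and metrics defined by vector fields I: Basic properties}. Acta Math.\ \textbf{155} (1985), 103--147.

\bibitem{Pa} Palais, R.S.: \emph{A global formulation of the Lie theory of transformation groups}. Mem.\ Amer.\ Math.\ Soc.\ \textbf{22} (1957).

\bibitem{Ri} Rickman, S.: \emph{Quasiregular mappings}. Springer, Berlin, 1993.

\bibitem{RS} Rothschild, L.; Stein, E.M.: \emph{Hypoelliptic differential operators and nilpotent groups}. Acta Math.\ \textbf{137} (1976), 247--320.

\bibitem{Se} Selivanova, S.: \emph{Metric geometry of nonregular weighted Carnot--Carath\'eodory spaces}. \texttt{arXiv:1206.6608}.

\bibitem{SY} Street, B.; Yao, L.: \emph{Improving the regularity of vector fields}. \texttt{arXiv:2105.10120}.

\bibitem{Tu} T\"ureli, S.: \emph{The ball-box theorem for a class of non-differentiable tangent subbundles}. \texttt{arXiv:1606.00628}.

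\bibitem{VS} Van Schaftingen, J.: \emph{A simple proof of an inequality of Bourgain, Brezis and Mironescu}. C.\ R.\ Math.\ Acad.\ Sci.\ Paris \textbf{338} (2004), 23--26. See also the survey \texttt{arXiv:1311.6624}.

\end{thebibliography}
\end{document}
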